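\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vi}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\GN}{\mathrm{GN}}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}

\title{\sc Finite Time Extinction for the Strongly Damped Schr\"odinger Equation: a Proof by Translations}
\author{Claude}
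\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of B\'egout and D\'{\i}az on the \textit{finite time extinction} of the solutions of $\vi u_t+\Delta u+a|u|^{m-1}u=f(t,x)$ in an open subset of $\R^N$ of finite measure, where $N\le3,$ $0<m<1,$ $\Im(a)>0$ and $2\sqrt m\,\Im(a)\ge(1-m)|\Re(a)|.$ It covers existence and uniqueness, both bounds on the extinction time, and extinction at the very time at which a small source vanishes. Existence and all the regularity needed come from one contraction inequality in $L^2,$ applied to approximate solutions and to translates of the solution. Maximal monotone operators, weak limits and higher order energy estimates are not used. The argument also gives extinction for initial data in the domain of $(-\Delta)^{s/2},$ for any $s\in\left(\frac N2,2\right].$
\end{abstract}

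\tableofcontents

\section{Introduction}
\label{introduction}

Let $\Omega\subset\R^N,$ $N\le3,$ be an open set of finite measure. We study the problem
\begin{gather}
\label{nls}
\begin{cases}
\vi\dfrac{\partial u}{\partial t}+\Delta u+a|u|^{m-1}u=f(t,x),	&	\text{in } (0,\infty)\times\Omega,	\smallskip \\
u=0,	&	\text{on } (0,\infty)\times\partial\Omega,	\smallskip \\
u(0)=u_0,	&	\text{in } \Omega,
\end{cases}
\end{gather}
where the exponent $m$ and the coefficient $a\in\C$ satisfy
\begin{gather}
\label{a}
0<m<1, \qquad \Im(a)>0, \qquad 2\sqrt m\,\Im(a)\ge(1-m)|\Re(a)|.
\end{gather}
B\'egout and D\'{\i}az~\cite[Theorem~3.2]{BD20} proved that if the data are regular enough and $f$ vanishes after a time $T_0,$ then $u$ vanishes after a finite time $T_\star.$ They bounded $T_\star$ from above and from below, and showed that $T_\star=T_0$ under smallness conditions. Our purpose is to give a simpler proof of this theorem.

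The phenomenon was discovered by Carles and Gallo~\cite{CG} on compact manifolds, for $\Re(a)=0$ and $f=0$ (see also Carles and Ozawa~\cite{CO}). Unbounded domains, potentials and the case $m=0$ were considered after \cite{BD20} by B\'egout~\cite{B20} and B\'egout and D\'{\i}az~\cite{BD22,BD23}. The last step of the known proofs is an energy method (see Antontsev, D\'{\i}az and Shmarev~\cite{ADS}): a uniform bound on $\nabla u$ or $\Delta u$ turns the mass identity into a differential inequality. This step is short, and we keep it. Most of the work lies in constructing a solution which satisfies the identity and the bound. In \cite{CG}, this is done by energy estimates for the derivatives of regularized solutions, followed by compactness. In \cite{B20,BD20,BD22,BD23}, it is done through maximal monotone operators.

We replace this part by a single inequality. Two solutions of the integral form of \eqref{nls} satisfy
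\begin{gather}
\label{intro}
\|u_1(t)-u_2(t)\|_{L^2}\le\|u_1(0)-u_2(0)\|_{L^2}+\int_0^t\|f_1(\sigma)-f_2(\sigma)\|_{L^2}\,\dd\sigma.
\end{gather}
This inequality is well known as a uniqueness statement. The point is that it can be proved first, with no regularity at all, and that it then gives everything else.
\begin{enumerate}[1)]
\item
The function $e^{-\vi t\Delta}u(t)$ is absolutely continuous in $L^2.$ So \eqref{intro} and the mass identity follow from the ordinary chain rule, without the density and duality results of \cite[Lemmas~A.2--A.5]{BD20}.
\item
A solution of the equation with a truncated nonlinearity solves the \textit{original} equation with a slightly different source. So \eqref{intro} gives existence, without maximal monotonicity \cite[Lemma~6.1]{BD20} or the generation theorem for nonlinear semigroups.
\item
Applied to $u$ and its translates in time, \eqref{intro} bounds $\Delta u.$ Applied to $u$ and its translates in space, it bounds $\nabla u$ when $N=1.$ The nonlinear term is never differentiated in $t$ or $x.$ This removes \cite[Lemma~6.3]{BD20}, the approximation by $H^2$-solutions and the weak limits.
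\end{enumerate}
In addition, the interpolation inequality is obtained by averaging over cubes, with no extension operator. Beyond basic properties of Sobolev spaces and of the Bochner integral, we use only Picard iteration and the spectral theorem.

These devices have a history. Integral equations with a monotone nonlinearity go back to Browder~\cite{Br}. Comparison with time translates is classical for contraction semigroups (Kato~\cite{K67}), and trading a time derivative for the Laplacian is an idea of Kato~\cite{K87} which is used in \cite{CG,BD20}. For other Schr\"odinger equations, Hayashi~\cite{H} constructs solutions as limits of Cauchy sequences. Closest to our use of space translations, Carles, Hayashi and Ozawa~\cite{CHO} propagate $H^s$-regularity, $0<s<1,$ for the logarithmic equation by finite differences and odd reflection. Lemma~\ref{lemmon} is a form of an inequality of Liskevich and Perel$'$muter~\cite{LP}, and Lemma~\ref{lemGN} follows the argument of Nash~\cite{N}, with averages as in Saloff-Coste~\cite{SC}. Both lemmas are proved here.

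Section~\ref{general} states a criterion for extinction, Section~\ref{finite} the extinction theorems, and Section~\ref{exiuni} the results on existence and regularity. They are proved in Sections~\ref{proofgeneral}, \ref{proofext} and \ref{proofexi}, respectively.

We close with some notation. Functions are complex-valued, $\|\cdot\|_p$ is the norm of $L^p,$ $\|\cdot\|=\|\cdot\|_2,$ $(v,w)=\Re\int v\overline w,$ $\|v\|_{H^1_0}^2=\|v\|^2+\|\nabla v\|^2$ and $t_+=\max\{t,0\}.$ For a Banach space $Y,$ we write $L^p(Y)$ and $W^{1,p}(Y)$ for $L^p((0,\infty);Y)$ and $W^{1,p}((0,\infty);Y),$ and the subscript ``loc'' means ``on $(0,T),$ for every $T>0$''. The Dirichlet Laplacian is self-adjoint on $L^2(\Omega)$ with domain $D(\Delta)=\{v\in H^1_0(\Omega);\ \Delta v\in L^2(\Omega)\},$ and
\begin{gather}
\label{ipp}
\|\nabla v\|^2=-(\Delta v,v)\le\|v\|\,\|\Delta v\|, \qquad v\in D(\Delta).
\end{gather}
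Since $|\Omega|<\infty,$ it has an orthonormal basis of real eigenfunctions, whose span is dense in $H^1_0(\Omega).$ Finally, for any self-adjoint operator $A$ and any vector $v,$
\begin{gather}
\label{dq}
\sup_{h>0}\frac{\|e^{\vi hA}v-v\|}h=
\begin{cases}
\|Av\|,	&	\text{if } v\in D(A),	\\
\infty,	&	\text{otherwise.}
\end{cases}
\end{gather}
This follows from the spectral theorem and Fatou's lemma, because $h^{-1}|e^{\vi h\lambda}-1|$ is at most $|\lambda|$ and tends to $|\lambda|$ as $h\to0.$

\section{A criterion for finite time extinction}
\label{general}

The following statement plays the role of \cite[Theorem~2.1 and Lemmas~5.1--5.2]{BD20}.

\begin{thm}
\label{thmcrit}
Let $0<\kappa<1,$ $\alpha>0,$ $T_0\ge0$ and $c=\frac{\kappa\alpha}2.$ Let $f\in L^1(L^2(\Omega))$ vanish on $(T_0,\infty),$ and let $u\in C([0,\infty);L^2(\Omega))$ be such that $\|u\|^2$ is locally absolutely continuous and
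\begin{gather}
\label{odi}
\frac12\frac{\dd}{\dd t}\|u(t)\|^2+\alpha\|u(t)\|^{2-\kappa}\le\|f(t)\|\,\|u(t)\|,
\end{gather}
for almost every $t>0.$
\begin{enumerate}[$1)$]
\item
We have $u(t)=0$ for every $t\ge T_0+\frac1{\kappa\alpha}\|u(T_0)\|^\kappa.$
\item
If $\|u(0)\|^\kappa\le c\,T_0$ and $\|f(t)\|\le c^\frac1\kappa(T_0-t)^\frac{1-\kappa}\kappa$ for almost every $t\in(0,T_0),$ then $u(t)=0$ for every $t\ge T_0.$
\end{enumerate}
\end{thm}

\section{Finite time extinction of solutions}
\label{finite}

The following is assumed in the rest of the paper.

\begin{assum}
\label{ass}
$N\in\{1,2,3\},$ $\Omega\subset\R^N$ is a nonempty open set with $|\Omega|<\infty,$ and \eqref{a} holds.
\end{assum}

\noindent
We set $\ell=1$ if $N=1$ and $\ell=2$ if $N\in\{2,3\}.$ We write $D_1=\nabla,$ $D_2=\Delta$ and
\begin{gather*}
\theta=\frac{N(1-m)}{2\ell}, \qquad \kappa=1-m-\theta=\frac{(1-m)(2\ell-N)}{2\ell}.
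\end{gather*}
Both numbers lie in $(0,1).$ The notions of solution are given in Definition~\ref{defsol} below.

\begin{thm}[\textbf{Finite time extinction}]
\label{thmmain}
Let $T_0\ge0,$ let $f\in W^{1,1}(L^2(\Omega))$ vanish on $(T_0,\infty)$ and let $u_0\in H^1_0(\Omega).$ Suppose that one of the following holds.
\begin{enumerate}[$1)$]
\item
$N=1$ and $f\in L^1(H^1_0(\Omega)).$
\item
$\Delta u_0\in L^2(\Omega).$
\end{enumerate}
Then \eqref{nls} has a unique strong solution $u,$ which is an $H^2$-solution in case $2),$ and $M=\sup_{t\ge0}\|D_\ell u(t)\|$ is finite. Moreover:
\begin{enumerate}[$a)$]
\item
There is a smallest time $T_\star\in[T_0,\infty)$ such that $u(t)=0$ for every $t\ge T_\star,$ and
\begin{gather}
\label{T*}
\frac{\|u(T_0)\|^{1-m}}{(1-m)\,\Im(a)\,|\Omega|^\frac{1-m}2}\le T_\star-T_0\le\frac{4M^\theta}{\kappa\,\Im(a)}\|u(T_0)\|^\kappa.
\end{gather}
The factor $4M^\theta$ may be replaced with $C_\GN\|u\|_{L^\infty(H^\ell(\Omega))}^\theta,$ when this norm is finite, for any constant $C_\GN$ such that
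\begin{gather}
\label{CGN}
\|v\|^{2-\kappa}\le C_\GN\|v\|_{m+1}^{m+1}\|v\|_{H^\ell(\Omega)}^\theta, \qquad v\in H^\ell(\Omega)\cap H^1_0(\Omega).
\end{gather}
\item
There is an explicit $\eps_\star=\eps_\star(|a|,|\Omega|,N,m)>0$ with the following property. Suppose that $1)$ holds if $N=1,$ and set
\begin{gather*}
E=
\begin{cases}
\|u_0\|_{H^1_0}+\|f\|_{L^1(H^1_0)},	&	\text{if } N=1,	\smallskip \\
\big(\|u_0\|+\|\Delta u_0\|+\|f\|_{L^1(L^2)}+\|f'\|_{L^1(L^2)}\big)^m,	&	\text{if } N\in\{2,3\}.
\end{cases}
\end{gather*}
Then $T_\star=T_0$ provided that, for almost every $t>0,$
\begin{gather}
\label{small}
E^{1-m}\le\eps_\star\min\{1,T_0\} \quad\text{and}\quad \|f(t)\|^2\le\eps_\star(T_0-t)_+^\frac{2(1-\kappa)}\kappa.
\end{gather}
\end{enumerate}
\end{thm}

\begin{rmk}
\label{rmkmain}
Theorem~\ref{thmmain} contains \cite[Theorem~3.2]{BD20}, as we now check.
\begin{enumerate}[1)]
\item
In \cite{BD20}, case 1) requires $f\in W^{1,1}_\loc(H^1_0(\Omega)),$ and case 2) requires $u_0\in H^2(\Omega)$ with $\Omega$ bounded and of class $C^{1,1}.$ Since $f$ vanishes after $T_0,$ these hypotheses imply ours. That they can be weakened in this way was observed in \cite{BD22}, for $a$ outside one boundary ray of the sector \eqref{a}.
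\item
The bounds (2.12) and (2.7) of \cite{BD20} are the lower bound in \eqref{T*} and the upper bound written with $C_\GN.$ The norm $\|u\|_{L^\infty(H^\ell(\Omega))}$ is finite under the hypotheses of \cite{BD20}. For $\ell=2,$ this is because $\|v\|_{H^2(\Omega)}\le C(\Omega)\|\Delta v\|$ on $D(\Delta)$ when $\Omega$ is bounded and of class $C^{1,1}$ (Gilbarg and Trudinger~\cite[Theorem~9.15 and Lemma~9.17]{GT}). We use this fact nowhere else.
\item
The number $\delta$ of \cite{BD20} is $1-\frac\kappa2,$ so that $\frac{2\delta-1}{1-\delta}=\frac{2(1-\kappa)}\kappa.$ For $N=1,$ \eqref{small} is the smallness condition of \cite{BD20}. For $N\in\{2,3\},$ we have $E\le2\big(\|u_0\|_{H^2}^m+\|f\|_{W^{1,1}(H^1_0)}^m\big),$ so the condition of \cite{BD20} with constant $\frac{\eps_\star}2$ implies \eqref{small}.
\end{enumerate}
\end{rmk}

\noindent
The method also applies to less regular data. We have not found the next result in the literature. It is not needed for Theorem~\ref{thmmain}.

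\begin{thm}[\textbf{Data of fractional regularity}]
\label{thmfrac}
Let $\frac N2<s\le2,$ let $u_0\in D\big((-\Delta)^{s/2}\big)$ and let $f\in W^{1,1}(L^2(\Omega))$ vanish for large $t.$ Then the mild solution of \eqref{nls} vanishes for large $t.$
\end{thm}

\section{Existence, uniqueness and regularity of solutions}
\label{exiuni}

Set $B(z)=-\vi a|z|^{m-1}z,$ with $B(0)=0,$ so that the equation reads $u_t=\vi\Delta u-B(u)-\vi f.$ We shall also need it on a union of circles. Let therefore $X$ be any finite measure space and let $U$ be a strongly continuous unitary group on $L^2(X).$ For problem \eqref{nls}, $X=\Omega$ and $U(t)=e^{\vi t\Delta}.$

For $\eps>0,$ the truncation $B_\eps(z)=-\vi a\max\{|z|,\eps\}^{m-1}z$ is globally Lipschitz on $\C,$ and $|B-B_\eps|\le|a|\eps^m.$ By this and H\"older's inequality, any $v\in L^2(X)$ satisfies
\begin{gather}
\label{B}
\|B(v)-B_\eps(v)\|\le|a|\,|X|^\frac12\eps^m \quad\text{and}\quad \|B(v)\|\le\beta\|v\|^m, \quad\text{where } \beta=|a|\,|X|^\frac{1-m}2.
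\end{gather}
In particular, $B$ is uniformly continuous on $L^2(X),$ as a uniform limit of Lipschitz maps.

\begin{defi}
\label{defsol}
Let $u_0\in L^2(X)$ and $f\in L^1_\loc(L^2(X)).$ A \textit{mild solution} with data $(u_0,f)$ is a function $u\in C([0,\infty);L^2(X))$ such that
\begin{gather}
\label{duh}
u(t)=U(t)u_0-\int_0^tU(t-\sigma)\big(B(u(\sigma))+\vi f(\sigma)\big)\,\dd\sigma, \qquad t\ge0.
\end{gather}
A \textit{strong solution} of \eqref{nls} is a function $u\in L^{m+1}_\loc(H^1_0(\Omega))\cap W^{1,\frac{m+1}m}_\loc(H^{-1}(\Omega))$ which satisfies the equation in $\mathscr D'((0,\infty)\times\Omega)$ and $u(0)=u_0.$ It is an $H^2$-\textit{solution} if, in addition, $u\in W^{1,\frac{m+1}m}_\loc(L^2(\Omega))$ and $\Delta u(t)\in L^2(\Omega)$ for almost every $t>0.$
\end{defi}

\noindent
Since $|\Omega|<\infty,$ the last two notions are those of \cite[Definition~4.1]{BD20}.

\begin{thm}[\textbf{Mild solutions}]
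\label{thmmild}
For any $u_0\in L^2(X)$ and $f\in L^1_\loc(L^2(X)),$ there is a unique mild solution $u.$ The function $\|u\|^2$ is locally absolutely continuous and, almost everywhere,
\begin{gather}
\label{mass}
\frac12\frac{\dd}{\dd t}\|u\|^2+\Im(a)\|u\|_{m+1}^{m+1}=-(\vi f,u).
\end{gather}
If $u_1$ and $u_2$ are mild solutions with sources $f_1$ and $f_2,$ then for every $t\ge0,$
\begin{gather}
\label{contr}
\|u_1(t)-u_2(t)\|\le\|u_1(0)-u_2(0)\|+\int_0^t\|f_1(\sigma)-f_2(\sigma)\|\,\dd\sigma.
\end{gather}
\end{thm}

\begin{thm}[\textbf{Regularity}]
\label{thmreg}
Let $u_0\in L^2(\Omega),$ let $f\in W^{1,1}(L^2(\Omega))$ and let $u$ be the mild solution of \eqref{nls}. Set $R=\|u_0\|+\|f\|_{L^1(L^2)}$ and $K=2\beta R^m+3\|f'\|_{L^1(L^2)}.$ Then for every $t\ge0,$ we have $\|u(t)\|\le R$ and the following.
\begin{enumerate}[$1)$]
\item
If $N=1,$ $u_0\in H^1_0(\Omega)$ and $f\in L^1(H^1_0(\Omega)),$ then $u(t)\in H^1_0(\Omega)$ and
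\begin{gather}
\label{H1}
\|\nabla u(t)\|\le\|\nabla u_0\|+\|\nabla f\|_{L^1(L^2)}.
\end{gather}
\item
For every $h>0,$
\begin{gather}
\label{mod}
\|U(h)u(t)-u(t)\|\le\|U(h)u_0-u_0\|+Kh.
\end{gather}
If $u_0\in D(\Delta),$ then $u(t)\in D(\Delta)$ and
\begin{gather}
\label{H2}
\|\Delta u(t)\|\le\|\Delta u_0\|+K.
\end{gather}
\end{enumerate}
\end{thm}

\begin{prop}[\textbf{Strong solutions}]
\label{propstrong}
Let $u_0\in L^2(\Omega)$ and $f\in L^\infty(L^2(\Omega)).$ Every strong solution of \eqref{nls} is a mild solution. Conversely, a mild solution which is bounded in $H^1_0(\Omega)$ is a strong solution, and it is an $H^2$-solution if $\Delta u$ is also bounded in $L^2(\Omega).$
\end{prop}

\section{Proof of the criterion for finite time extinction}
\label{proofgeneral}

\begin{proof}[\bf Proof of Theorem~\ref{thmcrit}]
Set $\rho=\|u\|^\kappa.$ On the set where $\rho>0,$ this function is locally absolutely continuous, and \eqref{odi} gives
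\begin{gather}
\label{rho}
\rho'\le-2c+\|f\|\,\rho^{-\frac{1-\kappa}\kappa}.
\end{gather}
1) By \eqref{odi}, $\rho$ is nonincreasing on $[T_0,\infty).$ So if $t\ge T_0$ and $\rho(t)>0,$ we may integrate \eqref{rho} over $(T_0,t).$ We get $\kappa\alpha(t-T_0)<\rho(T_0),$ as required.

\noindent
2) By 1), it is enough to show that $\rho(T_0)=0.$ Otherwise, since $\rho(0)\le c\,T_0,$ there is a last time $t_1\in[0,T_0)$ at which $\rho(t_1)\le c(T_0-t_1).$ On $(t_1,T_0)$ we have $\rho(t)>c(T_0-t),$ hence $\|f\|\le c\rho^\frac{1-\kappa}\kappa,$ hence $\rho'\le-c.$ Thus $\rho(T_0)\le\rho(t_1)-c(T_0-t_1)\le0,$ a contradiction.
\end{proof}

\section{Proofs of the existence and regularity theorems}
\label{proofexi}

\begin{lem}
\label{lemmon}
For any $z_1,z_2\in\C,$ $\Re\big((B(z_1)-B(z_2))\,\overline{(z_1-z_2)}\big)\ge0.$
\end{lem}

\begin{proof}
By continuity, we may assume that the segment $[z_2,z_1]$ avoids $0.$ At a point $z$ of this segment, write $\zeta=z_1-z_2=(p+\vi q)\frac z{|z|}$ with $p,q\in\R.$ The real differential of $B$ is given by $\dd B(z)\zeta=-\vi a|z|^{m-1}(mp+\vi q)\frac z{|z|},$ so that
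\begin{gather*}
\Re\big((\dd B(z)\zeta)\,\overline\zeta\,\big)=|z|^{m-1}\big(\Im(a)(mp^2+q^2)+(1-m)\Re(a)\,pq\big).
\end{gather*}
This is nonnegative by \eqref{a}, since $mp^2+q^2\ge2\sqrt m\,|pq|.$ We conclude by integrating along the segment.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmmild}]
\textbf{Step 1: the two estimates.} Let $u_1,u_2$ be mild solutions and set $w(t)=U(-t)(u_1(t)-u_2(t)).$ By \eqref{duh}, $w\in W^{1,1}_\loc(L^2(X))$ and
\begin{gather*}
w'=-U(-t)\big(B(u_1)-B(u_2)+\vi(f_1-f_2)\big).
\end{gather*}
Since $U$ is unitary, $r=\|u_1-u_2\|=\|w\|$ is locally absolutely continuous and, almost everywhere,
\begin{gather*}
rr'=(w',w)=-\big(B(u_1)-B(u_2),u_1-u_2\big)-\big(\vi(f_1-f_2),u_1-u_2\big).
\end{gather*}
For $u_2=f_2=0,$ this is \eqref{mass}. In general, Lemma~\ref{lemmon} gives $r'\le\|f_1-f_2\|$ almost everywhere on $\{r>0\},$ while $r'=0$ almost everywhere on $\{r=0\}.$ This proves \eqref{contr} and uniqueness.

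\noindent
\textbf{Step 2: existence.} Since $B_\eps$ is globally Lipschitz on $L^2(X),$ Picard iteration gives a solution $u_\eps\in C([0,\infty);L^2(X))$ of \eqref{duh} with $B_\eps$ in place of $B.$ This function is a mild solution for $B$ itself, with source $f+\vi\big(B(u_\eps)-B_\eps(u_\eps)\big).$ By \eqref{contr} and \eqref{B},
\begin{gather*}
\|u_\eps(t)-u_\eta(t)\|\le|a|\,|X|^\frac12(\eps^m+\eta^m)\,t.
\end{gather*}
As $\eps\to0,$ $u_\eps$ therefore converges in $L^2(X)$ to some $u,$ uniformly on bounded time intervals. By \eqref{B} and the uniform continuity of $B,$ $B_\eps(u_\eps)\to B(u)$ in the same sense. Hence $u$ satisfies \eqref{duh}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmreg}]
Comparing $u$ with $0$ in \eqref{contr} gives $\|u(t)\|\le R.$

\noindent
\textbf{1) Translation in space.} Each component $I$ of $\Omega$ is a bounded interval, which we identify with the half $(0,|I|)$ of the circle $\R/2|I|\Z.$ Let $X$ be the disjoint union of these circles, so that $|X|=2|\Omega|.$ Let $\tau_h=e^{h\partial_x}$ be the translation by $h$ on all of them, and let $H^1(X)$ be the domain of the self-adjoint operator $-\vi\partial_x.$ Denote by $\wt v$ the odd extension to $X$ of $v\in L^2(\Omega).$ The space $H^1_0(\Omega)$ is the Hilbert sum of the spaces $H^1_0(I),$ and a continuous odd function on $\R/2|I|\Z$ vanishes at $0$ and $|I|.$ Hence $v\in H^1_0(\Omega)$ if and only if $\wt v\in H^1(X),$ and then $\|\partial_x\wt v\|=\sqrt2\,\|\nabla v\|.$

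Odd extension commutes with $B,$ which is odd. It carries $e^{\vi t\Delta}$ to the group $e^{\vi t\partial_x^2}$ of $X,$ as one sees on the eigenfunctions $\sin(k\pi x/|I|).$ So $\wt u$ is a mild solution on $X$ with data $(\wt u_0,\wt f).$ Since $\tau_h$ commutes with $B$ and with $e^{\vi t\partial_x^2},$ $\tau_h\wt u$ is a mild solution with data $(\tau_h\wt u_0,\tau_h\wt f).$ By \eqref{contr} and \eqref{dq},
\begin{gather*}
\|\tau_h\wt u(t)-\wt u(t)\|\le\sqrt2\,h\,\big(\|\nabla u_0\|+\|\nabla f\|_{L^1(L^2)}\big), \qquad h>0.
\end{gather*}
By \eqref{dq} again, $\wt u(t)\in H^1(X)$ and \eqref{H1} holds.

\noindent
\textbf{2) Translation in time.} Set $V=\|f'\|_{L^1(L^2)}.$ Since $f\in W^{1,1}(L^2(\Omega)),$ we have $\|f(t)\|\le V$ and $\|f(\cdot+h)-f\|_{L^1(L^2)}\le Vh.$ By the group property, $u(\cdot+\tau)$ is the mild solution with data $(u(\tau),f(\cdot+\tau)),$ for any $\tau\ge0.$ Taking $\tau=t$ in \eqref{duh} and $\tau=h$ in \eqref{contr}, we obtain
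\begin{align*}
\|u(t+h)-U(h)u(t)\|	&	\le(\beta R^m+V)h,	\\
\|u(t+h)-u(t)\|	&	\le\|u(h)-u_0\|+Vh.
\end{align*}
The first line at $t=0$ gives $\|u(h)-u_0\|\le\|U(h)u_0-u_0\|+(\beta R^m+V)h.$ Adding the two lines then gives \eqref{mod}, and the last assertion follows from \eqref{dq}.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{propstrong}]
Let $u\in L^1_\loc(H^1_0(\Omega)).$ By \eqref{B}, $F=B(u)+\vi f\in L^1_\loc(L^2(\Omega)).$ Consider the identity
\begin{gather}
\label{int}
u(t)=u_0+\int_0^t\big(\vi\Delta u(\sigma)-F(\sigma)\big)\,\dd\sigma \quad\text{in } H^{-1}(\Omega), \qquad t\ge0.
\end{gather}
Take coefficients in the eigenbasis of $-\Delta,$ with eigenvalues $\lambda_k.$ Each of \eqref{int} and \eqref{duh} says that, for every $k,$ $u_k$ is the absolutely continuous solution of $u_k'=-\vi\lambda_ku_k-F_k$ with $u_k(0)=(u_0)_k.$ So \eqref{int} and \eqref{duh} are equivalent.

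A strong solution satisfies \eqref{int}, because all the terms of the equation belong to $L^1_\loc(H^{-1}(\Omega)).$ It therefore satisfies \eqref{duh}, whose right-hand side is continuous in $L^2(\Omega).$

Conversely, let $u$ be a mild solution which is bounded in $H^1_0(\Omega)$ (respectively, in $D(\Delta)$). It is measurable with values in that space, as the pointwise limit of its eigenfunction expansion. So \eqref{int} holds, with an integrand which is bounded in $H^{-1}(\Omega)$ (respectively, in $L^2(\Omega)$). Thus $u$ solves the equation and belongs to $W^{1,\infty}(H^{-1}(\Omega))$ (respectively, to $W^{1,\infty}(L^2(\Omega))$).
\end{proof}

\section{Proofs of the finite time extinction theorems}
\label{proofext}

\begin{lem}
\label{lemGN}
Let $v\in H^1_0(\Omega),$ with $v\in D(\Delta)$ if $\ell=2.$ Then $\|v\|^{2-\kappa}\le4\|v\|_{m+1}^{m+1}\|D_\ell v\|^\theta.$
\end{lem}

\begin{proof}
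Extend functions by zero to $\R^N,$ and let $A_hv(x)$ be the mean of $v(x+y)$ over $y\in\left(-\frac h2,\frac h2\right)^N.$ The operator $A_h$ is a contraction of every $L^p(\R^N),$ $p\ge1,$ and $\|A_hv\|_\infty\le h^{-\frac N2}\|v\|$ by the Cauchy--Schwarz inequality. Hence, for any $v\in L^2(\Omega),$
\begin{gather}
\label{av1}
\|A_hv\|^2\le\|A_hv\|_\infty^{1-m}\|A_hv\|_{m+1}^{m+1}\le h^{-\frac{N(1-m)}2}\|v\|^{1-m}\|v\|_{m+1}^{m+1}.
\end{gather}
For $v\in H^1_0(\Omega),$ we have $\|v(\cdot+y)-v\|\le|y|\,\|\nabla v\|.$ The mean of $|y|^2$ over the cube is $\frac{Nh^2}{12}\le\frac{h^2}4,$ so that
\begin{gather}
\label{av2}
\|A_hv-v\|\le\frac h2\|\nabla v\|.
\end{gather}
If $v\neq0,$ choose $h$ with $h^\ell\|D_\ell v\|=\|v\|.$ Then $h\|\nabla v\|\le\|v\|,$ by \eqref{ipp} when $\ell=2.$ So \eqref{av2} gives $\|A_hv\|\ge\frac12\|v\|,$ and \eqref{av1} gives the result, since $2-\kappa=1+m+\theta.$
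\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmmain}]
Let $u$ be the mild solution. By Theorem~\ref{thmreg} and \eqref{ipp}, $u$ is bounded in $H^1_0(\Omega),$ and in case 2) it is bounded in $D(\Delta).$ Hence $M<\infty.$ By Proposition~\ref{propstrong}, $u$ is the unique strong solution, and it is an $H^2$-solution in case 2). We may assume that $u\not\equiv0,$ so that $M>0.$

\noindent
\textbf{Property a).} By \eqref{mass} and Lemma~\ref{lemGN}, \eqref{odi} holds with $\alpha=\Im(a)/(4M^\theta).$ If we use \eqref{CGN} instead, it holds with $\alpha=\Im(a)/\big(C_\GN\|u\|_{L^\infty(H^\ell(\Omega))}^\theta\big).$ Part 1) of Theorem~\ref{thmcrit} gives the extinction and both upper bounds.

On $[T_0,T_\star),$ $\|u\|$ is nonincreasing by \eqref{mass}, hence positive. There, \eqref{mass} and H\"older's inequality give
\begin{gather*}
\frac{\dd}{\dd t}\|u\|^{1-m}=-(1-m)\Im(a)\frac{\|u\|_{m+1}^{m+1}}{\|u\|^{m+1}}\ge-(1-m)\Im(a)|\Omega|^\frac{1-m}2.
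\end{gather*}
Integrating over $(T_0,T_\star)$ gives the lower bound.

\noindent
\textbf{Property b).} With $\beta=|a|\,|\Omega|^\frac{1-m}2,$ set
\begin{gather*}
c_0=\frac{\kappa(1-m)|a|}{16(3+2\beta)}, \qquad \eps_\star=\min\{1,c_0\}^\frac2\kappa,
\end{gather*}
and assume \eqref{small}. Then $0<E\le1.$ It follows that $\|u_0\|\le E$ and, by \eqref{H1} or \eqref{H2}, that $M\le(3+2\beta)E.$ Also, \eqref{a} implies $|a|\le\frac{1+m}{1-m}\Im(a),$ so that $\Im(a)\ge\frac{1-m}2|a|.$ Since $\theta<1,$ the choice $\alpha=\Im(a)/(4M^\theta)$ gives
\begin{gather*}
c=\frac{\kappa\alpha}2\ge c_0E^{-\theta}\ge c_0.
\end{gather*}
Using \eqref{small}, together with $\eps_\star\le c_0$ and $\eps_\star\le c_0^{2/\kappa},$ we get
\begin{gather*}
\|u_0\|^\kappa\le E^{1-m}E^{-\theta}\le c_0T_0E^{-\theta}\le c\,T_0
\quad\text{and}\quad
\|f(t)\|\le c^\frac1\kappa(T_0-t)_+^\frac{1-\kappa}\kappa.
\end{gather*}
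Part 2) of Theorem~\ref{thmcrit} gives $T_\star=T_0.$
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmfrac}]
Since $|e^{\vi y}-1|\le2|y|^{s/2}$ for $y\in\R,$ we have $\|U(\sigma)u_0-u_0\|\le2\sigma^{s/2}\|(-\Delta)^{s/2}u_0\|.$ Using \eqref{mod} for $\sigma\le1$ and $\|u(t)\|\le R$ for $\sigma\ge1,$ we find $L>0$ such that
\begin{gather*}
\|U(\sigma)u(t)-u(t)\|\le L\sigma^\frac s2, \qquad t\ge0, \ \sigma>0.
\end{gather*}
Fix $t$ with $v=u(t)\neq0.$ Define $h>0$ by $Lh^s=\frac19\|v\|,$ and set $w=h^{-2}\int_0^{h^2}U(\sigma)v\,\dd\sigma.$ Then $\|w\|\le\|v\|$ and $\|w-v\|\le\frac19\|v\|.$ Moreover, $w\in D(\Delta)$ and $\vi h^2\Delta w=U(h^2)v-v,$ so that $h\|\nabla w\|\le\frac13\|v\|$ by \eqref{ipp}. By \eqref{av2},
\begin{gather*}
\|A_hv-v\|\le2\|v-w\|+\frac h2\|\nabla w\|\le\frac12\|v\|.
\end{gather*}
Now \eqref{av1} gives
\begin{gather*}
4\|v\|_{m+1}^{m+1}\ge\left(\frac{\|v\|}{9L}\right)^\frac{N(1-m)}{2s}\|v\|^{m+1}.
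\end{gather*}
By \eqref{mass}, inequality \eqref{odi} holds for some $\alpha>0,$ with $\kappa$ replaced by $(1-m)\left(1-\frac N{2s}\right)\in(0,1).$ The result follows from Theorem~\ref{thmcrit}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADS}
S.~N. Antontsev, J.~I. D\'{\i}az and S.~Shmarev.
\textit{Energy methods for free boundary problems}.
Birkh\"auser, Boston, 2002.

\bibitem{B20}
P.~B\'egout.
Finite time extinction for a damped nonlinear Schr\"odinger equation in the whole space.
\textit{Electron. J. Differential Equations}, 2020. arXiv:2005.01471.

\bibitem{BD20}
P.~B\'egout and J.~I. D\'{\i}az.
Finite time extinction for the strongly damped nonlinear Schr\"odinger equation in bounded domains.
\textit{J. Differential Equations}, 268, 2020. arXiv:2003.08105.

\bibitem{BD22}
P.~B\'egout and J.~I. D\'{\i}az.
Finite time extinction for a class of damped Schr\"odinger equations with a singular saturated nonlinearity.
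\textit{J. Differential Equations}, 308, 2022. arXiv:2111.10136.

\bibitem{BD23}
P.~B\'egout and J.~I. D\'{\i}az.
Finite time extinction for a critically damped Schr\"odinger equation with a sublinear nonlinearity.
\textit{Adv. Differential Equations}, 28, 2023. arXiv:2210.04493.

\bibitem{Br}
F.~E. Browder.
Non-linear equations of evolution.
\textit{Ann. of Math.}, 80:485--523, 1964.

\bibitem{CG}
R.~Carles and C.~Gallo.
Finite time extinction by nonlinear damping for the Schr\"odinger equation.
\textit{Comm. Partial Differential Equations}, 36, 2011. arXiv:1007.0077.

\bibitem{CHO}
R.~Carles, M.~Hayashi and T.~Ozawa.
Low regularity solutions to the logarithmic Schr\"odinger equation.
arXiv:2311.01801.

\bibitem{CO}
R.~Carles and T.~Ozawa.
Finite time extinction for nonlinear Schr\"odinger equation in 1D and 2D.
\textit{Comm. Partial Differential Equations}, 40, 2015. arXiv:1405.0995.

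\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger.
\textit{Elliptic partial differential equations of second order}.
Springer, Berlin, 2001.

\bibitem{H}
M.~Hayashi.
A note on the nonlinear Schr\"odinger equation in a general domain.
\textit{Nonlinear Anal.}, 173, 2018. arXiv:1712.10239.

\bibitem{K67}
T.~Kato.
Nonlinear semigroups and evolution equations.
\textit{J. Math. Soc. Japan}, 19:508--520, 1967.

\bibitem{K87}
T.~Kato.
On nonlinear Schr\"odinger equations.
\textit{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 46:113--129, 1987.

\bibitem{LP}
V.~A. Liskevich and M.~A. Perel$'$muter.
Analyticity of sub-Markovian semigroups.
\textit{Proc. Amer. Math. Soc.}, 123:1097--1104, 1995.

\bibitem{N}
J.~Nash.
Continuity of solutions of parabolic and elliptic equations.
\textit{Amer. J. Math.}, 80:931--954, 1958.

\bibitem{SC}
L.~Saloff-Coste.
\textit{Aspects of Sobolev-type inequalities}.
Cambridge University Press, Cambridge, 2002.

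\end{thebibliography}

\end{document}
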